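\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\cpct}{Cap}
\DeclareMathOperator{\ccpct}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\FCp}{\mathcal{F}C_{b,+}^\infty}

\begin{document}

\title[Capacities, branching diffusions and $L^p$-uniqueness]{Capacities, branching diffusions and $L^p$-uniqueness on Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $(r,p)$-capacities on an abstract Wiener space can be described by hitting probabilities. For every $r>0$ and $p\geq 2$ the capacity is comparable, with dimension free constants, to the hitting probability of an explicit branching Ornstein-Uhlenbeck diffusion. For $1<p<2$, in any dimension larger than $rp$, no random set has the sets of zero capacity as its polar sets. The positive result rests on an equivalence, valid for all $r$ and $p$, between the capacity and the cost of a stochastic control problem. For $p\geq 2$ we also show that the Ornstein-Uhlenbeck operator stays $L^p$-unique after the removal of a closed set exactly when a superprocess misses this set; for $p<2$ no criterion of this kind exists. Finally, we bound the capacities from both sides by Hausdorff contents of finite codimension.
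\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the probabilistic meaning of the capacities $\cpct_{r,p}$ of Malliavin calculus, \cite{B1, FdP91, Ma97, Su88}, and of the uniqueness problems they govern. Throughout, $(B,\mu,H)$ is an abstract Wiener space and $\LL$ is its Ornstein-Uhlenbeck operator.

Our starting point is the following question. Remove a closed $\mu$-null set $\Sigma$ from $B$ and restrict $\LL$ to test functions vanishing near $\Sigma$. Does this restriction still determine a single $C_0$-semigroup on $L^p(B,\mu)$? For $p=2$ this asks for essential self-adjointness. Hinz and Kang, \cite{HK}, identified $\cpct_{2,p}(\Sigma)=0$ as the criterion; see \cite{HKM, HMS} for locally compact spaces. At the end of \cite{HK} they suggest that such uniqueness problems should be tied to branching diffusions, and they note that this is not fully settled even in Euclidean space. Behind this lies a basic problem of quasi-sure analysis: for which $r$ and $p$ is there a Kakutani theorem, that is, a random set whose polar sets are the sets of zero $(r,p)$-capacity?

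On Wiener space all earlier answers known to us concern $p=2$. The capacity $\cpct_{1,2}$ corresponds to the Ornstein-Uhlenbeck process, \cite{Fu84}, and $\cpct_{r,2}$ to a multiparameter process, \cite{Ba94, HiSo95, So93}. In $\RR^n$ more is known. Building on work of Baras and Pierre, \cite{BP84}, Dynkin showed that for $p\geq 2$ the null sets of the Bessel $(2,p)$-capacity are the polar sets for the range of a super-Brownian motion with branching mechanism $u^q$, $q=p/(p-1)$, \cite{Dy91}. See \cite{Dy92} for parabolic versions. For $p<2$ this superprocess does not exist, which leaves open whether another random object could take its place.

We answer the question for all $r>0$ and $1<p<+\infty$. If $p\geq 2$, let Ornstein-Uhlenbeck particles branch during the time interval $[0,1)$ at rate $\frac{rq}{2(1-t)}$, with a specific offspring law of mean $p$, and let $\mathcal{R}_{r,p}$ be the closure of the set of their positions at time one. Theorem \ref{T:Kakutani} states that
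\[c^{-1}\cpct_{r,p}(A)\leq \PP(\mathcal{R}_{r,p}\cap A\neq\emptyset)\leq c\:\cpct_{r,p}(A)\]
for all Borel sets $A\subset B$, where $c$ depends only on $r$ and $p$. For $r=2$ one can also use the range of a superprocess, Theorem \ref{T:super}. If $p<2$ and $\dim H>rp$, then any random set that hits all compact sets of positive capacity also hits one of zero capacity, Theorem \ref{T:no}. Here the random set is only assumed to be measurable. In infinite dimensions, therefore, \emph{a Kakutani theorem for $\cpct_{r,p}$ exists if and only if $p\geq 2$}. The negative result also holds for Bessel capacities on $\RR^n$, where it seems to be new as well. It shows that the restriction $q\leq 2$ in Dynkin's theorem cannot be removed by any change of the model. The consequences for $L^p$-uniqueness are stated in Theorem \ref{T:Lp}.

The main tool is a second capacity $\ccpct_{r,p}$. It is the least cost of a predictable control that reaches level one whenever the Ornstein-Uhlenbeck process ends in the given set. We prove that it is equivalent to $\cpct_{r,p}$ for all $r$ and $p$, Theorem \ref{T:equiv}. A problem of order $r$ in space is thus replaced by one of first order in time. In finite dimensions a similar role is played by capacities on the tree of dyadic cubes, \cite{ARSW}, which are linked to Bessel capacities by Wolff's inequality, \cite{AH, HW}. That approach depends on volume doubling. We use the filtration of the process in place of the cubes. The essential step, Lemma \ref{L:majorant}, shows that $P_tf$, evaluated at the endpoint of the process, has a majorant that is known about $t$ units of time in advance, up to rapidly decaying corrections.

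Several ideas come from earlier work. Schied, \cite{Sch}, solved control problems with a terminal constraint by means of superprocesses, and Kruse and Popier, \cite{KP}, treated constraints imposed on an event. Our verification argument in Section \ref{S:branching} is of the same type. Capacities on path space appear in Le Gall's work on the Brownian snake, \cite{LG}, and nonlinear capacities on trees were related to concave recursions in \cite{PP10}. Theorem \ref{T:no} uses a theorem of Lyons, \cite{Ly92}, and the method of testing a random set against an independent percolation, cf. \cite{PP95, Pe96}.

Section \ref{S:prelim} collects notation and known facts. The two capacities are compared in Section \ref{S:caps}, using two lemmas proved in Section \ref{S:proofs}. Section \ref{S:branching} treats $p\geq 2$ and Section \ref{S:no} treats $p<2$. Section \ref{S:Lp} is devoted to $L^p$-uniqueness. In Section \ref{S:Hausdorff} we add a description of the critical size of $\Sigma$ by a Hausdorff codimension.

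\section{Preliminaries}\label{S:prelim}

We refer to \cite{B1, S} for background. The space $B$ is a separable Banach space, $\mu$ is a nondegenerate centered Gaussian measure on $B$, and $H$ is its Cameron-Martin space, so that $B^\ast\subset H\subset B$. Finite dimensional spaces are allowed. The closed unit ball $\mathbb{B}_H$ of $H$ is compact in $B$. We write $\FC$ for the functions $F(l_1,\dots,l_n)$ with $l_i\in B^\ast$ and $F\in C_b^\infty(\RR^n)$, and $\FCp$ for the nonnegative ones. By $|D^kf|$ we denote the Hilbert-Schmidt norm of the $k$-th $H$-derivative. The corresponding Sobolev spaces are $W^{k,s}$, and $W^\infty$ is their intersection over all integers $k$ and all $1<s<+\infty$.

Throughout, $r>0$ and $1<p<+\infty$, and we put
\[q:=\frac{p}{p-1},\qquad \kappa:=\frac{rq}{2},\qquad a:=\frac{rp}{2}=(p-1)\kappa,\qquad t_k:=2^{-k}.\]
Unless stated otherwise, the constants implicit in $\lesssim$ and $\asymp$ depend only on $r$ and $p$.

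The Ornstein-Uhlenbeck semigroup, with generator $\LL$, and the operators $V_r=(I-\LL)^{-r/2}$ are given by
\[P_tf(x)=\int_B f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\mu(dy),\qquad V_rf=\frac{1}{\Gamma(r/2)}\int_0^\infty t^{r/2-1}e^{-t}P_tf\,dt.\]
They are $\mu$-symmetric Markov kernels and preserve $\FCp$. For $1<s<+\infty$ and integer $N\geq 0$, Stein's maximal and analyticity theorems, \cite[Chapter III]{St70}, give
\begin{equation}\label{E:Stein}
\big\|\sup_{t>0}P_t|f|\big\|_s\leq c_s\|f\|_s,\qquad \sup_{t>0}\|(I-t\LL)^NP_tf\|_s\leq c_{s,N}\|f\|_s.
\end{equation}
For integer $r$, Meyer's equivalence says that $\|V_rf\|_{W^{r,p}}\asymp\|f\|_p$, \cite[Theorem 4.4]{S}. For $f\in\FCp$ let
\[\mathcal{M}f:=\sup_{t>0}\big(P_t(f^{s_0})\big)^{1/s_0},\qquad s_0:=\frac{1+p}{2}.\]
Then $\mathcal{M}f$ dominates $f$ and $V_rf$, and $\|\mathcal{M}f\|_p\lesssim\|f\|_p$ by (\ref{E:Stein}). The second estimate below is stated in \cite[Lemma 4.2]{HK}. We prove it directly in Hilbert-Schmidt norm.

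\begin{prop}\label{P:derivatives}
Let $f\in\FCp$ and let $k\geq 1$ be an integer. For $0<\theta\leq 1$, $s>1$ and $t>0$,
\begin{equation}\label{E:gradient}
|D^kP_tf|\leq c(k,\theta,s)\,t^{-k/2}(P_tf)^{1-\theta}\big(P_t(f^s)\big)^{\theta/s}.
\end{equation}
If $k<r$, then
\begin{equation}\label{E:mult}
|D^kV_rf|\lesssim (V_rf)^{1-k/r}(\mathcal{M}f)^{k/r}.
\end{equation}
\end{prop}

\begin{proof}
We may work in $\RR^n$. Let $A$ be a symmetric $k$-tensor of Hilbert-Schmidt norm one. Gaussian integration by parts gives
\[\langle D^kP_tf(x),A\rangle=(e^{2t}-1)^{-k/2}\int f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)Q_A(y)\,\mu(dy),\]
where $Q_A$ belongs to the $k$-th Wiener chaos and $\|Q_A\|_2^2=k!$. By hypercontractivity each moment of $Q_A$ is bounded independently of $A$ and $n$. H\"older's inequality for the product $f^{1-\theta}\cdot f^\theta\cdot|Q_A|$ yields (\ref{E:gradient}).

Now split the integral defining $V_rf$ at $\delta>0$. Apply (\ref{E:gradient}) with $s=s_0$, taking $\theta=1$ on $(0,\delta)$ and $\theta=k/(2r)$ on $(\delta,\infty)$. Using H\"older's inequality in $t$ on the second interval, we get
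\[|D^kV_rf|\lesssim\delta^{(r-k)/2}\mathcal{M}f+\delta^{(\theta r-k)/2}(V_rf)^{1-\theta}(\mathcal{M}f)^\theta.\]
For $f\neq 0$ the choice $\delta^{r/2}=V_rf(x)/\mathcal{M}f(x)$ gives (\ref{E:mult}) at $x$.
\end{proof}

Let $\mathcal{B}_+(U)$ be the cone of bounded nonnegative Borel functions on $B$ that vanish outside $U$. We need the following standard duality.

\begin{prop}\label{P:dual}
Let $T$ be a bounded positive operator from the $L^p$-space of a $\sigma$-finite measure into $L^p(B,\mu)$, and let $U\subset B$ be open. Then $\inf\{\|F\|_p: F\geq 0,\ TF\geq \one_U\}$ is the least $c\in[0,+\infty]$ such that $\int g\,d\mu\leq c\,\|T^\ast g\|_q$ for all $g\in\mathcal{B}_+(U)$.
\end{prop}

\begin{proof}
By H\"older's inequality the infimum is at least $c$. Let $c<+\infty$. The set of all $u\in L^p(B,\mu)$ such that $u\leq TF$ for some $F\geq 0$ with $\|F\|_p\leq c$ is convex, and it is closed by weak compactness. If it did not contain $\one_U$, a separating functional would be a function $g\geq 0$ in $L^q(B,\mu)$ with $\int_Ug\,d\mu>c\|T^\ast g\|_q$. For large $n$ the function $\one_U(g\wedge n)$ would then contradict the definition of $c$.
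\end{proof}

A \emph{random set} in a Polish space $E$ is a family $R=(R(\omega))$ of subsets of $E$, indexed by a complete probability space $(\Omega,\mathcal{F},\PP)$, whose graph belongs to $\mathcal{F}\otimes\mathcal{B}(E)$. By the projection and section theorems, \cite[Theorems III.22 and III.23]{CV}, the event $\{R\neq\emptyset\}$ is measurable, and on it one can select a point of $R(\omega)$ measurably. Since the law of this point is a Radon measure, for Borel sets $A$ we have
\begin{equation}\label{E:innerhit}
\PP(R\cap A\neq\emptyset)=\sup\{\PP(R\cap K\neq\emptyset): K\subset A\text{ compact}\}.
\end{equation}
If this probability is zero, $A$ is called \emph{polar} for $R$. If the sets $R(\omega)$ are closed and $K$ is compact, then $R(\omega)$ meets $K$ as soon as it has distance zero from $K$. In this case
\begin{equation}\label{E:outerhit}
\PP(R\cap K\neq\emptyset)=\inf\{\PP(R\cap U\neq\emptyset): U\supset K\text{ open}\}.
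\end{equation}

\section{Capacities and their equivalence}\label{S:caps}

We begin with the usual capacities of Malliavin calculus.

\begin{defn}\label{D:Cap}
For open $U\subset B$ let
\[\cpct_{r,p}(U):=\inf\{\|f\|_p^p: f\geq 0,\ V_rf\geq 1\ \text{$\mu$-a.e. on $U$}\}.\]
For any $A\subset B$ let $\cpct_{r,p}(A)$ be the infimum of $\cpct_{r,p}(U)$ over all open $U\supset A$.
\end{defn}

This set function is countably subadditive and bounded by one. Borel sets $A$ are capacitable, see \cite{FdP91, Su88} or \cite[Section 5.9]{B1}:
\begin{equation}\label{E:inner}
\cpct_{r,p}(A)=\sup\{\cpct_{r,p}(K): K\subset A\text{ compact}\}.
\end{equation}
By Proposition \ref{P:dual}, for nonempty open $U$,
\begin{equation}\label{E:dual}
\cpct_{r,p}(U)^{1/p}=\sup\Big\{\frac{\int g\,d\mu}{\|V_rg\|_q}: g\in\mathcal{B}_+(U),\ \int g\,d\mu>0\Big\}.
\end{equation}

For the second definition let $(X_t)_{0\leq t\leq 1}$ be the Ornstein-Uhlenbeck process with initial law $\mu$. It is continuous, stationary and reversible. Let $(\mathcal{F}_t)$ be its natural filtration, and consider on $[0,1]$ the probability measure
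\[\rho(dt):=\kappa(1-t)^{\kappa-1}dt.\]
A \emph{control} is a nonnegative $(\mathcal{F}_t)$-predictable process $h=(h_t)_{0\leq t\leq 1}$.

\begin{defn}\label{D:cap}
For open $U\subset B$ let
\[\ccpct_{r,p}(U):=\inf\Big\{\EE\int_0^1h^p\,d\rho:\ \text{$h$ is a control and}\ \int_0^1h\,d\rho\geq\one_U(X_1)\ \text{a.s.}\Big\}.\]
For any $A\subset B$ let $\ccpct_{r,p}(A)$ be the infimum of $\ccpct_{r,p}(U)$ over all open $U\supset A$.
\end{defn}

The order $r$ enters only through $\rho$. The larger it is, the more expensive it becomes to wait for information about $X_1$.

\begin{theo}\label{T:equiv}
Let $r>0$ and $1<p<+\infty$. There is a constant $c$, depending only on $r$ and $p$, such that for every $A\subset B$,
\[c^{-1}\cpct_{r,p}(A)\leq\ccpct_{r,p}(A)\leq c\:\cpct_{r,p}(A).\]
\end{theo}

The proof uses two lemmas, which are proved in Section \ref{S:proofs}. The first is a dimension free form of Wolff's inequality, cf. \cite[Theorem 4.5.2]{AH}.

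\begin{lem}\label{L:Wolff}
For all $g\in\mathcal{B}_+(B)$ we have
\[\|V_rg\|_q^q\asymp\mathcal{E}(g):=\sum_{k\geq 0}2^{-k\kappa}\|P_{t_k}g\|_q^q.\]
\end{lem}

The second turns regularity in space into predictability in time.

\begin{lem}\label{L:majorant}
Let $k\geq 0$ be an integer, and suppose that either
\begin{enumerate}
\item[(i)] $\varphi=P_{t_k}f$ and $\Lambda=\|f\|_p$, where $f\in L^p(B,\mu)$ is nonnegative, or
\item[(ii)] $\varphi=\one_G$ and $\Lambda=\mu(G+\sqrt{t_k}\,\mathbb{B}_H)^{1/p}$, where $G\subset B$ is open.
\end{enumerate}
Then there are nonnegative $\mathcal{F}_{1-t_j}$-measurable random variables $F_j$, $j\geq k$, such that
\[\varphi(X_1)\leq\sum_{j\geq k}F_j\quad\text{a.s.}\qquad\text{and}\qquad\|F_j\|_p\lesssim 2^{-r(j-k)}\Lambda.\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
We may assume that $A=U$ is open. The intervals $I_j:=(1-t_j,1-t_{j+1}]$, $j\geq 0$, satisfy $\rho(I_j)\asymp 2^{-j\kappa}$. Let $h$ be as in Definition \ref{D:cap} and $g\in\mathcal{B}_+(U)$. By the Markov property and H\"older's inequality,
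\begin{align*}
\int g\,d\mu&\leq\EE\Big[g(X_1)\int_0^1h\,d\rho\Big]=\int_0^1\EE\big[h_t\,P_{1-t}g(X_t)\big]\rho(dt)\\
&\leq\Big(\EE\int_0^1h^p\,d\rho\Big)^{1/p}\Big(\int_0^1\|P_{1-t}g\|_q^q\,\rho(dt)\Big)^{1/q}.
\end{align*}
Since $\|P_tg\|_q$ is nonincreasing in $t$, the last integral is $\lesssim\mathcal{E}(g)$. Lemma \ref{L:Wolff} and (\ref{E:dual}) give $\cpct_{r,p}(U)\lesssim\ccpct_{r,p}(U)$.

For the converse we first note that if $F_j\geq 0$ is $\mathcal{F}_{1-t_j}$-measurable and $\sum_{j\geq 0}F_j\geq\one_U(X_1)$ a.s., then
\begin{equation}\label{E:discrete}
\ccpct_{r,p}(U)\lesssim\sum_{j\geq 0}\big(2^{jr/2}\|F_j\|_p\big)^p.
\end{equation}
Indeed, the control $h=\sum_j\rho(I_j)^{-1}F_j\one_{I_j}$ has cost $\sum_j\rho(I_j)^{1-p}\,\EE F_j^p$.

The operator $T(\phi_k)_{k\geq 0}:=\sum_k2^{-kr/2}P_{t_k}\phi_k$ on $\ell^p(L^p(B,\mu))$ satisfies $\|T^\ast g\|_q^q=\mathcal{E}(g)$. By Proposition \ref{P:dual}, Lemma \ref{L:Wolff} and (\ref{E:dual}) there are functions $f_k\geq 0$ such that
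\[\sum_{k\geq 0}P_{t_k}f_k\geq\one_U\quad\text{$\mu$-a.e.},\qquad\sum_{k\geq 0}\big(2^{kr/2}\|f_k\|_p\big)^p\lesssim\cpct_{r,p}(U).\]
Let $F_{k,j}$, $j\geq k$, be the variables that Lemma \ref{L:majorant}(i) provides for $P_{t_k}f_k$, and put $F_j:=\sum_{k\leq j}F_{k,j}$. Then $\sum_jF_j\geq\one_U(X_1)$ a.s., and
\[2^{jr/2}\|F_j\|_p\lesssim\sum_{k\leq j}2^{-(j-k)r/2}\;2^{kr/2}\|f_k\|_p.\]
Young's convolution inequality and (\ref{E:discrete}) complete the proof.
\end{proof}

\begin{cor}\label{C:tube}
For open $G\subset B$ and $0<\varepsilon\leq 1$ we have $\cpct_{r,p}(G)\lesssim\varepsilon^{-rp}\mu(G+\varepsilon\mathbb{B}_H)$.
\end{cor}

\begin{proof}
Choose $k$ with $\varepsilon^2/2<t_k\leq\varepsilon^2$, and combine Lemma \ref{L:majorant}(ii), (\ref{E:discrete}) and Theorem \ref{T:equiv}.
\end{proof}

\section{Energies and predictable majorants}\label{S:proofs}

For the upper bound in Lemma \ref{L:Wolff} we pass to a martingale by Rota's device, \cite[Chapter IV]{St70}, and then argue as in the Garsia-Neveu lemma, \cite{Ga}.

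\begin{proof}[Proof of Lemma \ref{L:Wolff}]
Write $\beta_k:=2^{-kr/2}$, so that $\beta_k^q=2^{-k\kappa}$. Fix an integer $N>r/2$. For $s>0$,
\[\sum_{k\geq 1}\beta_k\,t_k^{-N}s^{N-1}e^{-s/t_k}\leq s^{r/2-1}e^{-s}\sum_{k\geq 1}(2^ks)^{N-r/2}e^{-2^{k-1}s}\lesssim s^{r/2-1}e^{-s}.\]
Integration against $P_sg\,ds$ gives $\sum_{k\geq 1}\beta_k(I-t_k\LL)^{-N}g\lesssim V_rg$, and all summands are nonnegative. By (\ref{E:Stein}) it follows that
\[\sum_{k\geq 1}\beta_k^q\|P_{t_k}g\|_q^q\lesssim\sum_{k\geq 1}\beta_k^q\|(I-t_k\LL)^{-N}g\|_q^q\lesssim\|V_rg\|_q^q.\]
As $\|P_1g\|_q\leq\|P_{1/2}g\|_q$, this proves $\mathcal{E}(g)\lesssim\|V_rg\|_q^q$.

Conversely, splitting the integral defining $V_r$ into $(2,\infty)$ and the intervals $(2t_k,4t_k]$, $k\geq 1$, we find
\begin{equation}\label{E:split}
\|V_rg\|_q\lesssim\|P_1g\|_q+\sup_{1\leq s\leq 2}\Big\|\sum_{k\geq 1}\beta_kP_{2st_k}g\Big\|_q.
\end{equation}
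Fix $s\in[1,2]$ and consider the bounded nonnegative martingale
\[M_k:=\EE[g(X_1)\,|\,\mathcal{F}_{1-st_k}]=P_{st_k}g(X_{1-st_k}),\qquad k\geq 1.\]
By reversibility $\EE[M_k|X_1]=P_{2st_k}g(X_1)$. Hence the last norm in (\ref{E:split}) is at most $\|S\|_q$, where $S:=\sum_{k\geq 1}\beta_kM_k$. Let $S_j$ be the partial sums, $S_0=0$, and $\Delta_j:=S_j^{q-1}-S_{j-1}^{q-1}\geq 0$. Then
\[S^q\leq q\sum_{k\geq 1}\beta_kM_kS_k^{q-1}=q\sum_{j\geq 1}\Delta_j\sum_{k\geq j}\beta_kM_k.\]
Condition the $j$-th term on $\mathcal{F}_{1-st_j}$ and use $\sum_{k\geq j}\beta_k\lesssim\beta_j$. This yields
\[\EE S^q\lesssim\EE\sum_{j\geq 1}\Delta_j\beta_jM_j\leq\EE\big[S^{q-1}\sup_j\beta_jM_j\big].\]
By H\"older's inequality,
\[\EE S^q\lesssim\EE\sup_j(\beta_jM_j)^q\leq\sum_{j\geq 1}\beta_j^q\|P_{st_j}g\|_q^q\leq\mathcal{E}(g).\qedhere\]
\end{proof}

The increments of $P_{t_k}f$ along $X$ over a time $t_j$ are in general only of size $2^{-(j-k)/2}$, which is too large for Lemma \ref{L:majorant}. We therefore take a high root of the function first, and raise the increments to the corresponding power afterwards.

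\begin{proof}[Proof of Lemma \ref{L:majorant}]
Put $M:=4r+1$ and $m:=Mp$.

\emph{Step 1.} We construct a nonnegative $w\in W^{1,m}$ such that $\varphi\leq w^M$ $\mu$-a.e. and
\begin{equation}\label{E:root}
\|w\|_m+\sqrt{t_k}\,\|Dw\|_m\lesssim\Lambda^{1/M}.
\end{equation}
In case (i) take $w:=(P_{t_k}f)^{1/M}$. If $f\in\FC$ and $\inf f>0$, then (\ref{E:gradient}) with $\theta=1/M$ and $s=p$ gives
\[|Dw|=M^{-1}(P_{t_k}f)^{1/M-1}|DP_{t_k}f|\lesssim t_k^{-1/2}\big(P_{t_k}(f^p)\big)^{1/m},\]
and (\ref{E:root}) follows by integration. A general $f$ is an $L^p$-limit of such functions. The corresponding roots converge to $w$ in $L^m$ and are bounded in the reflexive space $W^{1,m}$, so (\ref{E:root}) persists.

In case (ii) let $d(x):=\inf\{|y|_H: y\in H,\ x+y\in G\}$ and $w:=(1-d/\sqrt{t_k})_+$. This function is lower semicontinuous, and it is Lipschitz along $H$ with constant $t_k^{-1/2}$. Hence $w\in W^{1,m}$ and $|Dw|\leq t_k^{-1/2}\one_{\{w>0\}}$ a.e., see \cite[Sections 5.4 and 5.11]{B1}. This implies (\ref{E:root}).

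\emph{Step 2.} For $0\leq s<s+t\leq 1$ we have
\begin{equation}\label{E:increment}
\|w(X_{s+t})-w(X_s)\|_m\lesssim\sqrt{t}\,\|Dw\|_m.
\end{equation}
This is the rotation argument of Maurey and Pisier, \cite{Pi}. By density we may assume $w\in\FC$. Let $x$ and $y$ be independent with law $\mu$ and $x_\theta:=x\cos\theta+y\sin\theta$. Then $(X_s,X_{s+t})$ has the law of $(x_0,x_\tau)$, where $\tau=\arccos e^{-t}\leq\sqrt{2t}$. For each $\theta$ the vectors $x_\theta$ and $\frac{d}{d\theta}x_\theta$ are independent with law $\mu$. Given $x_\theta$, the variable $\frac{d}{d\theta}w(x_\theta)$ is therefore centered Gaussian with variance $|Dw(x_\theta)|^2$. Integrating its $L^m$-norm over $[0,\tau]$ gives (\ref{E:increment}).

\emph{Step 3.} Let $\delta_k:=w(X_{1-t_k})$ and $\delta_j:=|w(X_{1-t_j})-w(X_{1-t_{j-1}})|$ for $j>k$. Then $\delta_j$ is $\mathcal{F}_{1-t_j}$-measurable, and by (\ref{E:root}) and (\ref{E:increment}),
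\[\|\delta_j\|_m\lesssim 2^{-(j-k)/2}\Lambda^{1/M},\qquad j\geq k.\]
Since $w(X_{1-t_j})\to w(X_1)$ in $L^m$, almost surely
\[w(X_1)\leq\sum_{j\geq k}\delta_j\leq c_0\sup_{j\geq k}2^{(j-k)/4}\delta_j,\qquad c_0:=(1-2^{-1/4})^{-1}.\]
The variables $F_j:=(c_02^{(j-k)/4}\delta_j)^M$ thus satisfy $\varphi(X_1)\leq\sum_{j\geq k}F_j$ and
\[\|F_j\|_p=\big(c_02^{(j-k)/4}\|\delta_j\|_m\big)^M\lesssim 2^{-(j-k)M/4}\Lambda\leq 2^{-r(j-k)}\Lambda.\qedhere\]
\end{proof}

\section{Branching diffusions}\label{S:branching}

In this section $p\geq 2$, that is, $1<q\leq 2$. Then
\[\phi(z):=(p-1)(1-z)^q+pz-(p-1)=(p-1)\sum_{j\geq 2}\Big|\binom{q}{j}\Big|z^j\]
is the generating function of a probability law on $\{2,3,\dots\}$ with mean $p$. For $p=2$ we have $\phi(z)=z^2$.

Consider the following particle system. At time zero there is one particle, with position distributed according to $\mu$. Particles move as independent Ornstein-Uhlenbeck processes up to time one and never die. At time $t<1$ each particle reproduces at rate $\kappa/(1-t)$. It then creates $J-1$ new particles at its current position, where $J$ is an independent variable with generating function $\phi$. Only finitely many particles are born before any time $T<1$, so there are countably many at time one. Let $\mathcal{R}_{r,p}$ be the closure in $B$ of the set of their positions at time one.

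\begin{theo}\label{T:Kakutani}
Let $r>0$ and $2\leq p<+\infty$. If $A\subset B$ is open or compact, then
\begin{equation}\label{E:identity}
\PP(\mathcal{R}_{r,p}\cap A\neq\emptyset)=\ccpct_{r,p}(A).
\end{equation}
For every Borel set $A\subset B$ we have, with $c$ depending only on $r$ and $p$,
\begin{equation}\label{E:Kakutani}
c^{-1}\cpct_{r,p}(A)\leq\PP(\mathcal{R}_{r,p}\cap A\neq\emptyset)\leq c\:\cpct_{r,p}(A).
\end{equation}
\end{theo}

\begin{proof}
It suffices to prove (\ref{E:identity}) for an open set $U$. Compact sets are then covered by (\ref{E:outerhit}). By Theorem \ref{T:equiv}, the upper bound in (\ref{E:Kakutani}) follows by passing to open supersets, and the lower bound by passing to compact subsets and using (\ref{E:inner}).

\emph{Step 1.} Fix $T<1$. For $t\leq T$ start a single particle at $x$ at time $t$. Let $u_t(x)$ be the probability that this particle, or one of its descendants born up to time $T$, lies in $U$ at time one. Then
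\[p_T:=\int u_0\,d\mu\ \uparrow\ \PP(\mathcal{R}_{r,p}\cap U\neq\emptyset)\qquad\text{as $T\uparrow 1$.}\]
We have $\phi(1-u)-(1-u)=(p-1)(u^q-u)$. The usual decomposition at the first branching time, cf. \cite[Chapter 4]{Li}, therefore gives
\[u_t=P_{1-t}\one_U+\int_t^TP_{s-t}(u_s-u_s^q)\,\frac{a\,ds}{1-s}.\]
We remove the linear term by variation of constants. Since $aq-a=\kappa$, the function $v_t:=(1-t)^{-a}u_t$ satisfies
\[v_t=(1-T)^{-a}P_{1-t}\one_U-(p-1)\int_t^TP_{s-t}(v_s^q)\,\rho(ds).\]
Put $W_t:=v_t(X_t)$ and $\xi:=(1-T)^{-a}\one_U(X_1)$. The process $W$ is bounded, nonnegative and predictable, $\EE W_0=p_T$, and
\[W_t=\EE\Big[\xi-(p-1)\int_t^TW^q\,d\rho\ \Big|\ \mathcal{F}_t\Big],\qquad 0\leq t\leq T.\]
Let $h$ be a control such that $Z_t:=1-\int_0^th\,d\rho$ stays nonnegative. Then $\int_0^tpZ^{p-1}h\,d\rho=1-Z_t^p$, and Fubini's theorem yields
\[\EE\int_0^TpZ^{p-1}hW\,d\rho=\EE[\xi(1-Z_T^p)]-(p-1)\EE\int_0^TW^q(1-Z^p)\,d\rho.\]
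Rearranging,
\begin{equation}\label{E:verification}
p_T=\EE[\xi Z_T^p]+\EE\int_0^T\big(pZ^{p-1}Wh-(p-1)Z^pW^q\big)d\rho.
\end{equation}
By Young's inequality the last integrand is at most $h^p$, with equality if $h=ZW^{q-1}$.

\emph{Step 2.} Let $h$ be as in Definition \ref{D:cap}. Switching it off once its integral reaches one, we may assume that $Z\geq 0$. On $\{X_1\in U\}$ we then have $Z_T=\int_T^1h\,d\rho$. Since $\rho([T,1])^{p-1}=(1-T)^a$, H\"older's inequality gives $\EE[\xi Z_T^p]\leq\EE\int_T^1h^p\,d\rho$. By (\ref{E:verification}), $p_T\leq\EE\int_0^1h^p\,d\rho$. Hence $\PP(\mathcal{R}_{r,p}\cap U\neq\emptyset)\leq\ccpct_{r,p}(U)$.

\emph{Step 3.} Now take $Z_t:=\exp(-\int_0^{t\wedge T}W^{q-1}d\rho)$. It corresponds to the control $h^{(T)}$ that equals $ZW^{q-1}$ on $[0,T]$ and vanishes afterwards. Identity (\ref{E:verification}) becomes
\[p_T=(1-T)^{-a}\,\EE\Big[\one_U(X_1)\Big(1-\int_0^1h^{(T)}d\rho\Big)^p\Big]+\EE\int_0^1(h^{(T)})^p\,d\rho.\]
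As $p_T\leq 1$, the variables $\one_U(X_1)(1-\int_0^1h^{(T)}d\rho)$ tend to zero in $L^p$ as $T\uparrow 1$. Along a subsequence, $h^{(T)}$ converges weakly in $L^p(\PP\otimes\rho)$ to a control $h$. This control satisfies $\int_0^1h\,d\rho=1$ a.s. on $\{X_1\in U\}$, and its cost is at most $\lim_Tp_T$. This proves the reverse inequality.
\end{proof}

For $\kappa=1$ the genealogy of the particles is the reduced tree of a critical branching process, \cite{FS, Ya}. For $p=2$ the branching is binary, at rate $r/(1-t)$.

When $r=2$ there is also a time homogeneous model. Let $(Y_t)_{t\geq 0}$ be the superprocess with Ornstein-Uhlenbeck motion, branching mechanism $u^q$ and $Y_0=\mu$. It takes values in the finite measures on $B$. For $0<S<T$ and $g\in\mathcal{B}_+(B)$,
\[\EE\exp\Big(-\int_S^T\!\!\int g\,dY_t\,dt\Big)=\exp\Big(-\int v_0\,d\mu\Big),\]
where now $v$ is the unique bounded nonnegative solution of
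\begin{equation}\label{E:loglaplace}
v_t+\int_t^TP_{s-t}(v_s^q)\,ds=\int_{t\vee S}^TP_{s-t}g\,ds,\qquad 0\leq t\leq T,
\end{equation}
see \cite[Chapter 5]{Li}. Let $\mathcal{S}_p[S,T]$ be the support of the measure $\int_S^TY_t\,dt$. We call $\mathcal{S}_p:=\bigcup_{n\geq 2}\mathcal{S}_p[1/n,n]$ the \emph{range} of $Y$. The next result extends Dynkin's theorem to Wiener spaces. Its proof follows the test function method of \cite{BP84}.

\begin{theo}\label{T:super}
Let $2\leq p<+\infty$ and $0<S<T$. For all Borel sets $A\subset B$,
\[\PP(\mathcal{S}_p[S,T]\cap A\neq\emptyset)\asymp\cpct_{2,p}(A),\]
with constants depending only on $p$, $S$ and $T$. In particular, $A$ is polar for $\mathcal{S}_p$ if and only if $\cpct_{2,p}(A)=0$.
\end{theo}

\begin{proof}
As before we may assume that $A=U$ is open. The hitting probability equals $1-e^{-\Lambda}$, where $\Lambda$ is the supremum of $\int v_0\,d\mu$ over all $g\in\mathcal{B}_+(U)$. Since $\cpct_{2,p}\leq 1$, it is enough to show that $\Lambda\asymp\cpct_{2,p}(U)$.

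By (\ref{E:loglaplace}) we have $v_t\leq e^TV_2g$, and therefore
\[\int v_0\,d\mu\geq(T-S)\int g\,d\mu-Te^{qT}\|V_2g\|_q^q.\]
Optimizing over multiples of $g$ and using (\ref{E:dual}), we obtain $\Lambda\gtrsim\cpct_{2,p}(U)$.

Next let $f\in\FCp$ and $u:=V_2f$. Fix a smooth $\vartheta:[0,T]\to[0,1]$ with $\vartheta(0)=0$ and $\vartheta=1$ on $[S,T]$, and put $\zeta_t:=(1-\vartheta(t)u)_+^{2p}$. Testing the mild equation (\ref{E:loglaplace}) against $\zeta$ gives
\[\int v_0\,d\mu+\int_0^T\!\!\int v^q\zeta\,d\mu\,dt=\int_S^T\!\!\int g\zeta\,d\mu\,dt+\int_0^T\!\!\int v\,(\LL-\partial_t)\zeta\,d\mu\,dt.\]
We have $\LL u=u-f$, and $|Du|^2\lesssim u\,\mathcal{M}f$ by (\ref{E:mult}). Hence
\[|(\LL-\partial_t)\zeta|\lesssim(1-\vartheta u)_+^{2p-2}\big(u+f+\vartheta^2|Du|^2\big)\lesssim\zeta^{1/q}\mathcal{M}f.\]
Young's inequality now shows that
\[\int v_0\,d\mu\leq T\int g\,(1-V_2f)_+^{2p}\,d\mu+c(p,S,T)\|f\|_p^p.\]
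By approximation this holds for every nonnegative $f\in L^p(B,\mu)$. If $V_2f\geq 1$ a.e. on $U$, the first term on the right vanishes. Thus $\Lambda\lesssim\cpct_{2,p}(U)$.
\end{proof}

\section{Nonexistence for $p<2$}\label{S:no}

For $p<2$ the function $\phi$ has a negative Taylor coefficient, and the construction above breaks down. The next theorem shows that nothing can replace it.

\begin{theo}\label{T:no}
Let $r>0$, $1<p<2$ and $rp<\dim H\leq+\infty$. Let $R$ be a random set in $B$. Suppose that no compact $\mu$-null set of positive $(r,p)$-capacity is polar for $R$. Then there is a compact set $K\subset B$ such that
\[\cpct_{r,p}(K)=0\qquad\text{and}\qquad\PP(R\cap K\neq\emptyset)>0.\]
\end{theo}

We test $R$ against cylinders over random Cantor sets. Fix an integer $n$ with $rp<n\leq\dim H$ and functionals $l_1,\dots,l_n\in B^\ast$ that are orthonormal in $H$. The map $\pi:=(l_1,\dots,l_n)$ sends $\mu$ to the standard Gaussian measure $\gamma_n$. Choose $\lambda<1/2$ so close to $1/2$ that
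\[1<b:=\lambda^{rp-n}<2^n.\]
In this section constants may also depend on $n$ and $\lambda$. Start from $\mathcal{Q}_0=\{[0,1]^n\}$, and obtain $\mathcal{Q}_{k+1}$ by replacing each cube of $\mathcal{Q}_k$ by its $2^n$ closed corner cubes of side $\lambda^{k+1}$. Let $C$ be the limit set. Note that $\mu(\pi^{-1}C)=0$.

\begin{lem}\label{L:cylinders}
\begin{enumerate}
\item[(i)] For $Q\in\mathcal{Q}_k$ we have $\cpct_{r,p}(\pi^{-1}Q)\lesssim b^{-k}$.
\item[(ii)] If a compact set $K\subset C$ carries a finite measure $\nu\neq 0$ with
\[\mathcal{W}(\nu):=\sum_{k\geq 0}b^{k(q-1)}\sum_{Q\in\mathcal{Q}_k}\nu(Q)^q<+\infty,\]
then $\cpct_{r,p}(\pi^{-1}K)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) apply Corollary \ref{C:tube} with $\varepsilon=\lambda^k$ to the cylinder over the concentric open cube of side $3\lambda^k$.

For (ii) let $g_t$ be the $\gamma_n$-density, at time $t$, of the $n$-dimensional Ornstein-Uhlenbeck process started with $\nu$. If $\lambda^{k+1}<\sqrt{t}\leq\lambda^k$, Mehler's formula gives
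\[g_t(y)\lesssim\lambda^{-kn}\sum_{Q\in\mathcal{Q}_k}\nu(Q)\psi_Q(y),\qquad\psi_Q(y):=\exp\Big(-\frac{\dist(e^{-t}y,Q)^2}{4\lambda^{2k}}\Big).\]
The cubes are disjoint, so $\sum_Q\psi_Q\lesssim 1$. Also $\int\psi_Q\,d\gamma_n\lesssim\lambda^{kn}$. By H\"older's inequality, $\|g_t\|_q^q\lesssim\lambda^{-kn(q-1)}\sum_Q\nu(Q)^q$. We regard $g_s$ as a bounded function on $B$, so that $P_tg_s=P_sg_t$. Since $2\kappa=rp(q-1)$, summation over $t=t_j$ and Lemma \ref{L:Wolff} give
\[\|V_rg_s\|_q^q\lesssim\sum_{j\geq 0}2^{-j\kappa}\|g_{t_j}\|_q^q\lesssim\mathcal{W}(\nu),\qquad 0<s\leq 1.\]
Identify $B$ with $\RR^n\times\ker\pi$, so that $\mu=\gamma_n\otimes\mu'$. As $s\to 0$, the measures $g_s\mu$ converge weakly to $\nu\otimes\mu'$. Hence $\liminf_{s\to 0}\int_Ug_s\,d\mu\geq\nu(K)$ for every open $U\supset\pi^{-1}K$. Inserting $\one_Ug_s$ in (\ref{E:dual}), we get $\cpct_{r,p}(U)^{1/p}\gtrsim\nu(K)\mathcal{W}(\nu)^{-1/q}$, uniformly in $U$.
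\end{proof}

Let $1=\alpha_0\geq\alpha_1\geq\dots$ be positive numbers. Retain each cube of $\mathcal{Q}_k$, $k\geq 1$, independently with probability $\alpha_k/\alpha_{k-1}$. A cube \emph{survives} if it and all its ancestors are retained. Let $K^\alpha$ be the compact set of points of $C$ all of whose cubes survive. For a probability measure $\sigma$ on $C$ put
\[I_\alpha(\sigma):=1+\sum_{k\geq 1}\big(\alpha_k^{-1}-\alpha_{k-1}^{-1}\big)\sum_{Q\in\mathcal{Q}_k}\sigma(Q)^2.\]
Lyons' theorem, \cite{Ly92}, states that for a compact set $E\subset C$ the probability that $K^\alpha$ meets $E$ lies between $1/I$ and $2/I$. Here $I$ is the infimum of $I_\alpha(\sigma)$ over all probability measures on $E$. We use it in the following form.
\begin{enumerate}
\item[(L)] A Borel set $E\subset\pi^{-1}C$ is nonpolar for $\pi^{-1}K^\alpha$ if and only if it carries a probability measure $\sigma$ with $I_\alpha(\pi_\ast\sigma)<+\infty$.
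\end{enumerate}
Indeed, by (\ref{E:innerhit}) and the inner regularity of $\sigma$ we may assume that $E$ is compact. Then $\pi(E)$ is compact, and every probability measure on it lifts to $E$.

Put $\theta:=2^{-n}b<1$ and fix $\eta>0$ with $(1+\eta)\theta<1$. The next lemma is the only place where $p<2$ is used.

\begin{lem}\label{L:percolation}
Let $\alpha_k:=(1+\eta k)\theta^k$. If $p<2$, then $\cpct_{r,p}(\pi^{-1}K^\alpha)>0$ on an event of positive probability.
\end{lem}

\begin{proof}
The expected number of surviving cubes in $\mathcal{Q}_k$ is $e_k:=(1+\eta k)b^k$. For $Q\in\mathcal{Q}_k$ and $j\geq k$ let $Z_j(Q)$ be the number of surviving cubes of $\mathcal{Q}_j$ inside $Q$. Condition on the survival of $Q$. Then $L_j:=e_kZ_j(Q)/e_j$ is a martingale with $L_k=1$. Given the first $j$ generations, $Z_{j+1}(Q)$ is a sum of $Z_j(Q)$ independent variables bounded by $2^n$. By Hoeffding's inequality, and since $\|L_j\|_q\geq 1$,
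\[\|L_{j+1}-L_j\|_q\lesssim\frac{e_k}{e_j}\big\|Z_j(Q)^{1/2}\big\|_q\leq b^{-(j-k)/2}\|L_j\|_q.\]
Thus $\sup_j\|L_j\|_q\lesssim 1$, uniformly in $Q$.

The limits $\nu(Q):=\lim_jZ_j(Q)/e_j$ are additive over subcubes. They define a random measure $\nu$ on $K^\alpha$ with $\EE\nu(C)=1$ and $\EE\nu(Q)^q\lesssim\alpha_ke_k^{-q}$. As $q>2$,
\[\EE\,\mathcal{W}(\nu)\lesssim\sum_{k\geq 0}b^{k(q-1)}e_k^{1-q}=\sum_{k\geq 0}(1+\eta k)^{1-q}<+\infty.\]
The claim follows from Lemma \ref{L:cylinders}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:no}]
All percolations are taken independent of $R$, on the completed product space. Let $\alpha$ be as in Lemma \ref{L:percolation}. By (\ref{E:inner}) and the hypothesis, no closed subset of $\pi^{-1}C$ of positive capacity is polar for $R$. So $R$ meets $\pi^{-1}K^\alpha$ with positive probability.

By Fubini's theorem and (L), there is a number $L<+\infty$ such that with positive probability $R(\omega)\cap\pi^{-1}C$ carries a probability measure $\sigma$ with $I_\alpha(\pi_\ast\sigma)\leq L$. These measures form a random set in the Polish space of probability measures on $B$, because $(\omega,\sigma)\mapsto\sigma(R(\omega))$ is jointly measurable by a monotone class argument. On the event $\Omega_0$ where this set is nonempty we select an element $\sigma_\omega$ measurably. Put
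\[s_k:=\theta^{-k}\;\EE\Big[\one_{\Omega_0}\sum_{Q\in\mathcal{Q}_k}\sigma_\omega(\pi^{-1}Q)^2\Big].\]
Since $\alpha_k/\alpha_{k-1}\leq(1+\eta)\theta<1$, the differences $\alpha_k^{-1}-\alpha_{k-1}^{-1}$ are at least a fixed multiple of $\alpha_k^{-1}$. The bound on $I_\alpha$ therefore gives
\[\sum_{k\geq 1}\frac{s_k}{1+\eta k}<+\infty.\]
The harmonic series diverges, so there are $1\leq k_1<k_2<\dots$ with $s_{k_j}\leq 4^{-j}$.

Define a second percolation by
\[\frac{1}{\alpha'_k}:=1+\sum_{j:\,k_j\leq k}2^j\theta^{-k_j}.\]
Then $\EE[\one_{\Omega_0}I_{\alpha'}(\pi_\ast\sigma_\omega)]\leq 1+\sum_j2^js_{k_j}<+\infty$. By (L) and Fubini's theorem, $R$ meets $\pi^{-1}K^{\alpha'}$ with positive probability.

On the other hand, let $Z'_k$ be the number of cubes of $\mathcal{Q}_k$ that survive the second percolation. Then $\EE Z'_{k_j}=2^{nk_j}\alpha'_{k_j}\leq 2^{-j}b^{k_j}$, so that $b^{-k_j}Z'_{k_j}\to 0$ a.s. By Lemma \ref{L:cylinders}(i) and subadditivity, $\pi^{-1}K^{\alpha'}$ has zero capacity almost surely. Some realization of this closed set is therefore nonpolar for $R$ and of zero capacity. By (\ref{E:innerhit}) it has a nonpolar compact subset.
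\end{proof}

The same proof, with $\pi$ the identity, applies to the Bessel capacities on $\RR^n$, $n>rp$. For them Lemma \ref{L:cylinders} follows from \cite[Proposition 5.1.2 and Theorem 4.5.2]{AH}. By \cite{BP84}, a compact set is removable for $\Delta u=u^q$ if and only if its Bessel $(2,p)$-capacity is zero. So for $q>2$ and $n>2p$ these removable sets are not the compact polar sets of any random set.

\section{$L^p$-uniqueness}\label{S:Lp}

An operator on $L^p(B,\mu)$ is called \emph{$L^p$-unique} if it is densely defined and exactly one of its extensions generates a $C_0$-semigroup. The restriction of a generator to a subspace is $L^p$-unique if and only if this subspace is a core, \cite[Chapter I, Appendix A, Theorem 1.2]{E}. Let $m\geq 1$ be an integer with
\begin{equation}\label{E:condition}
\Big|\frac{2}{p}-1\Big|<\frac{1}{m},
\end{equation}
which is no restriction if $m=1$ or $p=2$. Then $-(-\LL)^m$, with domain $W^{2m,p}$, generates a $C_0$-semigroup on $L^p(B,\mu)$, see \cite[Section 5]{HK}.

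Let $\Sigma\subset B$ be a closed $\mu$-null set and $N:=B\setminus\Sigma$. Let $W^\infty(N)$ and $\FC(N)$ consist of those elements of $W^\infty$ and $\FC$, respectively, that vanish $\mu$-a.e. on an open neighborhood of $\Sigma$. We call $\Sigma$ \emph{$(m,p)$-removable} if $(-(-\LL)^m,W^\infty(N))$ is $L^p$-unique.

\begin{theo}\label{T:Lp}
Let $1<p<+\infty$, let $m$ satisfy (\ref{E:condition}) and let $\Sigma$ be a closed $\mu$-null set.
\begin{enumerate}
\item[(i)] $\Sigma$ is $(m,p)$-removable if and only if $\ccpct_{2m,p}(\Sigma)=0$.
\item[(ii)] Let $p\geq 2$. Then $\Sigma$ is $(m,p)$-removable if and only if it is polar for $\mathcal{R}_{2m,p}$. It is $(1,p)$-removable if and only if it is polar for the range $\mathcal{S}_p$ of the superprocess.
\item[(iii)] Let $p<2$ and $\dim H>2mp$. Then there is no random set $R$ such that a compact $\mu$-null set is $(m,p)$-removable if and only if it is polar for $R$.
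\end{enumerate}
For compact sets, $W^\infty(N)$ may be replaced by $\FC(N)$.
\end{theo}

This follows at once from Theorems \ref{T:equiv}, \ref{T:Kakutani}, \ref{T:super} and \ref{T:no} and the following criterion, which is essentially \cite[Theorem 5.2]{HK}.

\begin{prop}\label{P:core}
Let $r\geq 1$ be an integer. Then $W^\infty(N)$ is dense in $W^{r,p}$ if and only if $\cpct_{r,p}(\Sigma)=0$. If $\Sigma$ is compact, the same holds for $\FC(N)$.
\end{prop}

We include a proof along the lines of \cite{HK}, because two points in the version of May 2018 need modification. The bound for Hilbert-Schmidt norms in its Proposition 2.1 fails for the scalar product on $\RR^n$ when $n$ is large. Also, $\FC(N)$ can be trivial for noncompact $\Sigma$, as happens if $\Sigma$ is weakly dense. We start from a known description of the capacity of compact sets, cf. \cite{FdP91}.

\begin{lem}\label{L:compact}
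Let $K\subset B$ be compact and let $\varepsilon>0$ satisfy $\varepsilon^p>\cpct_{r,p}(K)$. Then there is $f\in\FCp$ with $\|f\|_p\leq\varepsilon$ and $V_rf>1$ on $K$.
\end{lem}

\begin{proof}
Suppose not. Separation of convex sets in $C(K)$ gives a probability measure $\nu$ on $K$ with $\int V_rf\,d\nu\leq\varepsilon^{-1}\|f\|_p$ for all $f\in\FCp$. Hence the measure $\nu V_r$ has a $\mu$-density of $L^q$-norm at most $\varepsilon^{-1}$. For $0<t\leq 1$ let
\[\nu_t:=\frac{1}{\Gamma(r/2)}\int_0^\infty s^{r/2-1}e^{-s}\,\nu P_{ts}\,ds.\]
Then $\nu_t\leq t^{-r/2}\nu V_r$, so $\nu_t\ll\mu$. The measure $\nu_tV_r$ is an average of the measures $\nu V_rP_{ts}$, so its density also has $L^q$-norm at most $\varepsilon^{-1}$. If $U\supset K$ is open, $f\geq 0$ and $V_rf\geq 1$ a.e. on $U$, then
\[\nu_t(U)\leq\int V_rf\,d\nu_t\leq\varepsilon^{-1}\|f\|_p.\]
As $t\to 0$ we have $\nu_t\to\nu$ weakly, so $\nu_t(U)\to 1$. This gives $\cpct_{r,p}(K)\geq\varepsilon^p$, a contradiction.
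\end{proof}

\begin{proof}[Proof of Proposition \ref{P:core}]
If $u_j\in W^\infty(N)$ and $u_j\to 1$ in $W^{r,p}$, then the functions $|(I-\LL)^{r/2}(1-u_j)|$ show that $\cpct_{r,p}(\Sigma)=0$.

Conversely, let $\cpct_{r,p}(\Sigma)=0$. Fix a smooth $\Phi:\RR\to[0,1]$ that is zero on $(-\infty,1/2]$ and one on $[1,\infty)$. Let $f\in\FCp$, $u:=V_rf$ and $1\leq k\leq r$. By the chain rule, $D^k\Phi(u)-\Phi'(u)D^ku$ vanishes on $\{u\leq 1/2\}$. Elsewhere it is a sum, with bounded coefficients, of permuted tensor products of derivatives $D^{k_i}u$ with $1\leq k_i<k$ and $\sum_ik_i=k$. There $\mathcal{M}f\geq 1/2$, so by (\ref{E:mult}) each product has norm $\lesssim(\mathcal{M}f)^{k/r}\lesssim\mathcal{M}f$. With Meyer's equivalence we obtain
\[\|\Phi(V_rf)\|_{W^{r,p}}\lesssim\|f\|_p.\]
By Lemma \ref{L:compact}, for each compact $K\subset B$ there are thus $\psi_j\in\FC$, equal to one near $\Sigma\cap K$, that tend to zero in $W^{r,p}$. If $\Sigma$ is compact, take $K=\Sigma$. Every $\varphi\in\FC$ is then the limit of $\varphi(1-\psi_j)\in\FC(N)$.

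In general choose a compact set $K_0$ with $\mu(K_0)>1/2$ and put $\chi:=\Phi(P_1\one_{K_0})$. By the formula for $P_1$, this function vanishes outside the compact set $K:=e(K_0-\sqrt{1-e^{-2}}K_0)$. By (\ref{E:gradient}) with $\theta=1$ and approximation, $\chi$ belongs to $W^\infty$, has bounded derivatives of each order, and tends to $1$ in $W^{r,p}$ as $\mu(K_0)\to 1$. The functions $\varphi\chi(1-\psi_j)$ lie in $W^\infty(N)$, and by the Leibniz rule they converge to $\varphi\chi$. Hence the closure of $W^\infty(N)$ contains $\FC$.
\end{proof}

\section{Comments on Hausdorff codimension}\label{S:Hausdorff}

The Gaussian Hausdorff measures of \cite{FdP92} are defined through finite dimensional sections. They give a necessary condition for removability, \cite[Corollary 6.2]{HK}. A definition by coverings gives a sufficient condition as well. For $d>0$ let
\[\mathcal{H}_d(A):=\inf\Big\{\sum_i\varepsilon_i^{-d}\mu(G_i+\varepsilon_i\mathbb{B}_H):\ A\subset\bigcup_iG_i,\ \text{$G_i$ open},\ 0<\varepsilon_i\leq 1\Big\},\]
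where the coverings are countable. Put $\codim A:=\sup\{d>0:\mathcal{H}_d(A)=0\}$, with $\sup\emptyset:=0$.

\begin{theo}\label{T:Hausdorff}
For every closed set $\Sigma\subset B$ and $0<d<rp$,
\[c(d,r,p)\,\mathcal{H}_d(\Sigma)\leq\cpct_{r,p}(\Sigma)\leq c(r,p)\,\mathcal{H}_{rp}(\Sigma)\]
with positive constants depending only on the indicated parameters.
\end{theo}

\begin{proof}
The second inequality follows from Corollary \ref{C:tube} and countable subadditivity.

For the first, note that if $K_0$ is compact, then so is $K:=K_0+\mathbb{B}_H$, and $\mathcal{H}_d(B\setminus K)\leq\mu(B\setminus K_0)$. We may therefore assume that $\Sigma$ is compact. Let $f\in\FCp$ satisfy $V_rf>1$ on $\Sigma$. Splitting the integral defining $V_r$ at the points $t_k$, we can write $V_rf=\sum_{k\geq 0}P_{t_k}f_k$ with bounded continuous $f_k\geq 0$ and $\|f_k\|_p\lesssim 2^{-kr/2}\|f\|_p$. Let $\eta:=(rp-d)/(4p)$. The open sets
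\[G_k:=\{P_{t_k}f_k>(1-2^{-\eta})2^{-\eta k}\},\qquad k\geq 0,\]
cover $\Sigma$. The Cameron-Martin formula and H\"older's inequality give the Gaussian case of Wang's Harnack inequality, \cite{Wa}:
\[(P_tf_k(x))^p\leq e^{q/4}P_t(f_k^p)(x+y),\qquad y\in\sqrt{t}\,\mathbb{B}_H.\]
By Chebyshev's inequality, $\mu(G_k+\sqrt{t_k}\,\mathbb{B}_H)\leq c\,2^{\eta kp}\|f_k\|_p^p$. Consequently
\[\mathcal{H}_d(\Sigma)\leq c\sum_{k\geq 0}2^{k(d/2+\eta p-rp/2)}\|f\|_p^p,\]
with constants depending on $d$, $r$ and $p$. The series converges, and Lemma \ref{L:compact} finishes the proof.
\end{proof}

Together with Proposition \ref{P:core} this identifies the critical codimension, also for $p<2$.

\begin{cor}
Let $1<p<+\infty$ and let $m$ satisfy (\ref{E:condition}). A closed $\mu$-null set $\Sigma$ is $(m,p)$-removable if $\codim\Sigma>2mp$, and it is not if $\codim\Sigma<2mp$. In particular, $(\LL,W^\infty(N))$ is essentially self-adjoint if $\codim\Sigma>4$, and it is not if $\codim\Sigma<4$.
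\end{cor}

\end{document}
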